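\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{The number of small maximal independent sets in Cartesian powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any bipartite graph without isolated vertices, and let $N$ and $D$ be the order and average degree of its $n$th Cartesian power. We show that the smallest maximal independent sets of this power have size asymptotic to $N/D$, and that for $(1+\eps)N/D\le m=o(N)$ the number of maximal independent sets of size at most $m$ is
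\[(N/m)^{(1/2+o(1))(m-N/D)}.\]
Dominating sets obey the same formula without the factor $1/2$.

The upper bound comes from a container-type theorem for transversals that puts no restriction on edge sizes. The lower bound comes from a construction of nearly perfect codes that needs no symmetry in $G$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theorems and definitions}

This paper determines how small a maximal independent set (MIS) can be, and how many small ones there are, in the Hamming cube $Q_n$ and in every other Cartesian power of a bipartite graph.

Fix a finite bipartite graph $G$ with no isolated vertices and with average degree $d$. Its Cartesian power $G^n$ has $N=|G|^n$ vertices and average degree $D=dn$. Thus $G=K_2$ gives $Q_n$, paths give grids and even cycles give tori. Let $\mis(H,m)$ and $\dom(H,m)$ be the numbers of MIS's and of dominating sets of size at most $m$ in a graph $H$.

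\begin{thm}\label{main}
The smallest MIS's of $G^n$ have size $(1+o(1))N/D$. If $m=o(N)$ and $\liminf mD/N>1$, then
\begin{align}
\log\mis(G^n,m)&\sim\tfrac12\,(m-N/D)\log(N/m),\label{mainmis}\\
\log\dom(G^n,m)&\sim(m-N/D)\log(N/m).\label{maindom}
\end{align}
\end{thm}

Duffus, Frankl and R\"odl \cite{DFR} raised the problem of counting the MIS's of the cube. Ilinca and Kahn \cite{IK} found the asymptotics of the logarithm, and Kahn and Park \cite{KP} proved that the number itself is asymptotic to $2n2^{N/4}$. (See \cite{BCG} for the middle two layers.) Almost all of the sets they count come from large induced matchings and have size linear in $N$. For such sets independence is the expensive condition, and domination of the vertices off the matching is nearly automatic. Theorem~\ref{main} treats the sublinear sizes, down to the point where domination becomes the main obstacle.

The factor $1/2$ in \eqref{mainmis} is familiar from other counts of maximal objects \cite{HT,BLST}. Extremal bounds for MIS's of a given size appear in \cite{Nie,HNS}. The less expected feature here is the term $N/D$, which is difficult in both directions.

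First, a dominating set of size about $N/D$ is a nearly perfect code: almost every vertex is dominated exactly once. For the cube such sets were found by Kabatianskii and Panchenko \cite{KaP}, using its group structure. For general $G$ the same constructions use just one edge in each coordinate and lose a factor $d$, while a random choice loses a factor $\log D$. Theorem~\ref{main} says that nothing need be lost, even when the set must also be independent.

Second, the theorem says that $N/D$ of the vertices of a small dominating set contribute essentially nothing to the count. This is a general phenomenon. Say that a set \emph{misses} an edge of a hypergraph if it is disjoint from that edge.

\begin{thm}\label{core}
For all $K\ge1$ and $\eps>0$ there is $\delta>0$ for which the following holds. Let $N\ge D\ge1/\delta$. Let $\cH$ be a hypergraph with at most $N$ vertices and at most $N$ edges (repeats allowed), with degrees at most $KD$ and codegrees at most $\delta D/\log D$. Then there is a family $\cF$ of vertex sets such that
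\begin{enumerate}
\item[(a)] $|\cF|\le D^{\eps N/D}$;
\item[(b)] each member of $\cF$ misses at most $\eps N$ edges;
\item[(c)] each set of at most $KN/D$ vertices that misses at most $\delta N$ edges contains a member of $\cF$.
\end{enumerate}
\end{thm}

For example, it follows that in any projective plane of order $q$, and for fixed $c>1$, the number of sets of at most $cq$ points meeting every line is $q^{(c-1+o(1))q}$. Some codegree condition is needed, as one sees from the closed neighborhoods in a disjoint union of cliques.

After taking complements, Theorem~\ref{core} is a container theorem in the tradition of \cite{KW,Sap,BMS,ST}. In our application, however, edge sizes are comparable to degrees, which is far outside the range of even the efficient version in \cite{BS}. The proof is a sparse relative of the ``pinning'' arguments of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}; see also Kozma and Samotij \cite{KS}.

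Theorem~\ref{main} has limits that should be stated. It gives the asymptotics of a logarithm, and so falls short of the precision of \cite{KP}. It does not cover linear sizes or nonbipartite $G$. Its constructive half uses one substantial outside result, a recent theorem on binary covering codes (Theorem~\ref{cov}). The rest is proved here.

\medskip\noindent\emph{Definitions.}
Two vertices of $G^n$ are adjacent if they differ in just one coordinate and are adjacent in $G$ there. For a set $A$ of vertices of a graph, $\Gamma(A)$ is the set of vertices having a neighbor in $A$, and $\mu(A)$ is the density of $A$ in that graph. The \emph{codegree} of two vertices of a hypergraph is the number of edges containing both. Logarithms are to base 2, except for $\ln$. Implied constants may depend on $G$.

\medskip
The proof of Theorem~\ref{main} has four steps. Step 1 is Theorem~\ref{core}. Step 2, the main construction, supplies two codes that have the right size and dominate almost everything.

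\begin{lem}\label{step2}
For each $\eta>0$ there is an $M$ such that, for all large $a$, the graph $G^{aM}$ has disjoint independent sets $C_0,C_1$ with
\[
\mu(C_0)+\mu(C_1)\le\frac{2(1+\eta)}{daM}
\qquad\text{and}\qquad
\mu(\Gamma(C_0)\cap\Gamma(C_1))\ge1-\eta.
\]
\end{lem}

Step 3 repairs these without losing independence, and leaves some regions that can be filled at will.

\begin{lem}\label{step3}
For each $\eps>0$ there is $c>0$ such that, for all large $n$, there are $b\in[cn,n/2]$ and disjoint induced copies of $G^b$ in $G^n$, called cells, with the following properties.
\begin{enumerate}
\item[(a)] The cells together have at least $cN$ and at most $\eps bN/D$ vertices.
\item[(b)] Any choice of one MIS in each cell extends to an MIS of $G^n$ having at most $(1+\eps)N/D$ vertices outside the cells.
\end{enumerate}
\end{lem}

Step 4 fills a cell in many ways.

\begin{lem}\label{step4}
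Fix $\eps\in(0,1)$ and suppose $\ell\to\infty$ and $b/\ell\to\infty$. There is $\kappa=\Theta(\ell^{-1}\log\ell)$ such that eventually
\[
\log\mis(G^b,\kappa|G|^b)\ge(1/2-\eps)\,\kappa|G|^b\log\ell.
\]
\end{lem}

\noindent\emph{Outline.}
Section~\ref{sec:tools} gathers background. Section~\ref{sec:sampling} studies what a random sample reveals about a sparse random set. The four steps occupy Sections~\ref{sec:core}--\ref{sec:step4}. We first check that they suffice.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{basic}(a), the vertices of degree above $D+2n^{2/3}$ have total degree $o(N)$. So for every vertex set $F$,
\begin{equation}\label{sphere}
|F\cup\Gamma(F)|\le(1+o(1))D|F|+o(N).
\end{equation}
In particular dominating sets have size at least $(1-o(1))N/D$. On the other hand, Proposition~\ref{syn} gives each cell of Lemma~\ref{step3} an MIS of density at most $2/b$. Using these we obtain an MIS of $G^n$ of size at most $(1+3\eps)N/D$. This proves the first assertion.

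\smallskip\noindent\emph{Lower bounds.}
An MIS of size $i\sim N/D$ has $\binom{N-i}{m-i}\ge(N/m)^{m-i}$ supersets of size $m$. This gives the lower bound in \eqref{maindom}.

For \eqref{mainmis}, take $\eps$ small enough that $m'=m-(1+3\eps)N/D$ is $\Omega(m)$. Apply Lemmas~\ref{step3} and \ref{step4} with
\[
\ell=\lfloor (N/m)/\log(N/m)\rfloor.
\]
Then $\ell\to\infty$ and $\ell=o(n)$, while $\log\ell\sim\log(N/m)$ and $\kappa N/m\to\infty$. Let $t=\lfloor m'/(\kappa|G|^b)\rfloor$. Since $t|G|^b=o(N)$, there are at least $t$ cells, and since $b\le n/2$ we have $t\to\infty$. Fill $t$ fixed cells as in Lemma~\ref{step4} and the others as in the first paragraph. Distinct fillings extend to distinct MIS's of size at most $m$, so
\[
\log\mis(G^n,m)\ge(1/2-\eps-o(1))\,m'\log(N/m).
\]
Now let $\eps\to0$.

\smallskip\noindent\emph{Upper bounds.}
An MIS of a bipartite graph is determined by its intersection $S$ with either side, since on the other side it consists of the vertices outside $\Gamma(S)$. For one of the two sides $|S|\le m/2$. Passing to subsequences, we may assume that $mD/N$ either tends to infinity or is bounded. In the first case both upper bounds follow from \eqref{binom}.

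In the second case $\log(N/m)\sim\log D$. Fix a side, and let $\cH$ consist of the neighborhoods of the $(1/2+o(1))N$ vertices of the other side. Its degrees are $O(D)$ and its codegrees are $O(1)$. Each $S$ as above misses at most $m=o(N)$ edges, so it contains a member $F$ of the family in Theorem~\ref{core}. By \eqref{sphere}, $|F|\ge(1/2-2\eps)N/D$. Specifying the side, then $F$, then $S\sm F$ gives
\[
\log\mis(G^n,m)\le\bigl(\tfrac12(m-N/D)+(3\eps+o(1))N/D\bigr)\log D.
\]
For dominating sets, use the hypergraph of all closed neighborhoods; then $|F|\ge(1-2\eps)N/D$, and the same count applies.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{More definitions}

Fix a proper coloring $\chi:V(G)\to\{0,1\}$. The \emph{parity} of $x\in V(G^a)$ is $\sum\chi(x_i)$ mod 2, and the two parity classes form a bipartition of $G^a$. A neighbor of $x$ is an \emph{up-neighbor} if it has a larger value of $\sum\chi(x_i)$, and a \emph{down-neighbor} otherwise. Call $x$ \emph{typical} if its numbers of up-neighbors and of down-neighbors are both within $a^{2/3}$ of $da/2$.

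\begin{prop}\label{basic}
As $a\to\infty$, the following hold in $G^a$.
\begin{enumerate}
\item[(a)] The atypical vertices have density $\exp[-\Omega(a^{1/3})]$.
\item[(b)] For a uniform vertex $x$, the sum $\sum\chi(x_i)$ is asymptotically uniform modulo $4$, and so modulo $2$.
\item[(c)] Degrees are at most $|G|a$, and two vertices have at most $|G|$ common neighbors.
\end{enumerate}
\end{prop}

\begin{proof}
The coordinates of a uniform vertex are independent, and each contributes on average $d/2$ up-neighbors and $d/2$ down-neighbors. So (a) is Hoeffding's inequality. For (b), note that $\chi$ takes both values, so $|\E w^{\chi}|<1$ for each fourth root of unity $w\ne1$. Part (c) is immediate.
\end{proof}

\subsection{Step 1 supplies}

We need two standard inequalities. For real $0<j\le N$,
\begin{equation}\label{binom}
\sum_{i\le j}\binom Ni\le(eN/j)^j,
\end{equation}
and for $u\ge0$ and $v>0$,
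\begin{equation}\label{hell}
u\ln(u/v)-u+v\ge(\sqrt u-\sqrt v)^2.
\end{equation}

\subsection{Step 2 supplies}

\begin{thm}[\cite{Cov}]\label{cov}
For fixed $k\ge1$ and $M\to\infty$, there is a set of $(1+o(1))2^M/\binom Mk$ points of $\F_2^M$ such that every point of $\F_2^M$ is within Hamming distance $k$ of one of them.
\end{thm}

We also want the spheres of radius $k-1$ to avoid each other, for the most part. Write $1_J$ for the indicator vector of $J\sub[M]$.

\begin{cor}\label{spheres}
For fixed $k\ge2$ and $\delta>0$ and all large $M$, there are $Z,\Xi\sub\F_2^M$ such that
\begin{enumerate}
\item[(a)] $|Z|\binom Mk\le(1+\delta)2^M$;
\item[(b)] all but $\delta2^M$ points have the form $z+1_J$ with $z\in Z$ and $|J|=k$;
\item[(c)] $\Xi$ is independent in $Q_M$, and $z+1_J\in\Xi$ for all but a $\delta$-fraction of the pairs $(z,J)$ with $z\in Z$ and $|J|=k-1$.
\end{enumerate}
\end{cor}

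\begin{proof}
Append a parity bit to the code in Theorem~\ref{cov}, obtaining a set $\bar Z$ of even vectors in $\F_2^{M+1}$. Each of the $2^M$ vectors whose weight has the parity of $k$ is within distance $k$ of $\bar Z$, and only $o(2^M)$ of them are closer than that. There are $(1+o(1))2^M$ pairs $(z,J)$ with $z\in\bar Z$ and $|J|=k$. So all but a $o(1)$-fraction of these pairs are \emph{lonely}, meaning that no other pair has the same value of $z+1_J$.

By averaging, there is a coordinate such that all but a $o(1)$-fraction of the pairs whose $J$ contains it are lonely. Delete this coordinate and let $Z$ be the image of $\bar Z$. Deletion is injective on each parity class. So our pairs become the pairs $(z,J)$ with $z\in Z$, $J\sub[M]$ and $|J|\in\{k-1,k\}$, with the same notion of loneliness, and almost all pairs of each size are lonely. This gives (a) and (b).

Call $(z,J)$ \emph{good} if $|J|=k-1$, the pair is lonely, and $(z,J\cup\{i\})$ is lonely for at least $k$ values of $i\notin J$. Almost all pairs with $|J|=k-1$ are good. Let $\Xi$ be the set of their points $z+1_J$.

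Suppose good pairs $(z,J)$ and $(z',J')$ give adjacent points $x$ and $x'$. The distance from $x$ to $z'$ is then $k$ or $k-2$. In the first case $(z,J)$ is not lonely. In the second, all but $k-2$ neighbors of $x$ are at distance $k-1$ from $z'$, so at most $k-2$ of the pairs $(z,J\cup\{i\})$ are lonely. Hence $\Xi$ is independent.
\end{proof}

\subsection{Step 3 supplies}

Given \emph{labels} $h_1,\dots,h_b\in\F_2^s$, define the \emph{syndrome} of $x\in V(G^b)$ to be $\sum\chi(x_i)h_i$. The next statement is the usual Hamming construction.

\begin{prop}\label{syn}
If the set of labels is $\F_2^s\sm\{0\}$, then each level set of the syndrome is an MIS. In particular, for $b\ge2$ the graph $G^b$ has an MIS of density at most $2/b$.
\end{prop}

\begin{proof}
An edge in coordinate $i$ changes the syndrome by $h_i$, and every vertex has an edge in every coordinate. For the last assertion take $s=\lfloor\log b\rfloor$ and the smallest level set.
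\end{proof}

\section{Sampling}\label{sec:sampling}

Let $S$ be a random subset of a finite set $V$, with any distribution. Its \emph{$p$-sample} $T$ keeps each element of $S$ independently with probability $p\in(0,1)$. Put $\pi(A)=\pr(T=A)$, and note that $\{A:\pi(A)>0\}$ is closed under taking subsets. Abbreviate $A\cup\{x\}$ to $Ax$, and set
\[
\Theta_p(S)=\sum_{A:\,\pi(A)>0}\ \sum_{\substack{x,y\notin A\\x\ne y}}
\left(\sqrt{\pi(Axy)}-\sqrt{\frac{\pi(Ax)\pi(Ay)}{\pi(A)}}\right)^2.
\]
This measures the pairwise dependence that remains in $S$ after the sample has been seen. Although the sum is over all pairs, for most $p$ it is not much larger than $\E|S|$.

\begin{prop}\label{integral}
If $|V|\le N$ and $\E|S|=\bar m$, then
\[
\int_0^{1/2}\Theta_p(S)\,dp\le\bar m\ln(2N/\bar m).
\]
\end{prop}

\begin{proof}
Write $\pi(A)=p^{|A|}g_A$, where $g_A=\E[(1-p)^{|S\sm A|}\mathbf 1_{\{A\sub S\}}]$. Differentiation in $p$ gives $g_A'=-\sum_{y\notin A}g_{Ay}$. Let
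\[
\Phi(p)=\sum_A\sum_{x\notin A}p^{|A|}g_{Ax}\ln(g_{Ax}/g_A),
\]
omitting terms in which $g_{Ax}$ is identically zero.

After reindexing, the derivatives of the factors $p^{|A|}$ contribute to $\Phi'$ the amount
\[
\sum_A\sum_{x\ne y}p^{|A|}g_{Axy}\ln(g_{Axy}/g_{Ay}),
\]
where $x$ and $y$ run over $V\sm A$. The other factors contribute
\[
\sum_Ap^{|A|}\Bigl[-\sum_{x\ne y}g_{Axy}\bigl(\ln(g_{Ax}/g_A)+1\bigr)+\sum_{x,y}g_{Ax}g_{Ay}/g_A\Bigr].
\]
Drop the terms with $x=y$, and put $u=g_{Axy}$ and $v=g_{Ax}g_{Ay}/g_A$. (If $v=0$ then $u=0$, and the term is absent.) By \eqref{hell},
\[
\Phi'(p)\ge\sum_A\sum_{x\ne y}p^{|A|}\bigl(u\ln(u/v)-u+v\bigr)\ge p^{-2}\Theta_p(S)\ge\Theta_p(S).
\]

It remains to bound $\Phi(1/2)-\Phi(0)$. We have $\sum_A\sum_{x\notin A}p^{|A|}g_{Ax}=\bar m$ and $(1-p)g_{Ax}\le g_A$, so $\Phi(1/2)\le\bar m\ln2$. By convexity,
\[
\Phi(0)=\sum_x\pr(x\in S)\ln\pr(x\in S)\ge\bar m\ln(\bar m/N).\qedhere
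\]
\end{proof}

A product measure with bounded mean size gives the empty set noticeable probability, unless some element is almost always present. The same is true of any distribution for which $\Theta_p$ is small.

\begin{prop}\label{local}
For all $\alpha,L,\gamma>0$ there is $\zeta>0$ such that, if $p\in[\alpha,1/2]$ and
\[
\E|S|\le L,\qquad\pr(S=\emptyset)\le\zeta,\qquad\Theta_p(S)\le\zeta,
\]
then $\pr(x\notin S)\le\gamma$ for some $x$.
\end{prop}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\zeta\to0$ along which $p$ converges. All limits are along this sequence. Jensen's inequality gives $\pi(\emptyset)\ge2^{-L}$. Set
\[
a_x=\pi(\{x\})/\pi(\emptyset),\qquad\pi^*(A)=\pi(\emptyset)\prod_{x\in A}a_x,
\]
so that $\sum a_x\le2^L$. We claim that for each fixed $r$,
\begin{equation}\label{close}
\sum_{|A|=r}|\pi(A)-\pi^*(A)|\to0.
\end{equation}

The sum is zero for $r\le1$. Let $r\ge2$ and assume \eqref{close} for smaller sizes. Let $\cB$ consist of the sets $A$ of size $r-1$ or $r-2$ with $|\pi(A)-\pi^*(A)|>\theta\pi^*(A)$. If $\theta\to0$ slowly enough, then $\pi(\cB)$ and $\pi^*(\cB)$ both tend to zero.

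Consider first the $r$-sets that contain a member of $\cB$. Their total $\pi^*$-weight is at most $4^L\pi^*(\cB)\to0$. Given $S$, each of its subsets is the sample with probability at least $\alpha^{|S|}$. So for every $t$ their total $\pi$-weight is at most
\[
\pr(S\text{ contains a member of }\cB)\le L/t+\alpha^{-t}\pi(\cB),
\]
and it too tends to zero.

Write each remaining $r$-set $B$ as $Axy$ in one way. If $\pi^*(A)=0$, then $\pi(A)=0$ and $B$ has weight zero under both $\pi$ and $\pi^*$. Otherwise
\[
v(B):=\pi(Ax)\pi(Ay)/\pi(A)=(1+O(\theta))\pi^*(B).
\]
Summing over these $B$ and using Cauchy--Schwarz,
\[
\Bigl(\sum|\pi(B)-v(B)|\Bigr)^2\le2\,\Theta_p(S)\sum(\pi(B)+v(B))\to0.
\]
This proves \eqref{close}.

Now put $z=(w-1+p)/p$ and consider
\[
f(w)=\sum_A(\pi(A)-\pi^*(A))z^{|A|}=\E w^{|S|}-\pi(\emptyset)\prod_x(1+a_xz).
\]
These polynomials are uniformly bounded on $|w|\le1$, where $|z|\le2/\alpha$. By \eqref{close}, each Taylor coefficient of $f$ at $w=1-p$ tends to zero. As $1-p$ converges to an interior point of the disc, every locally uniform subsequential limit of $f$ is identically zero. Montel's theorem then gives $f(0)\to0$.

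But
\[
f(0)=\pr(S=\emptyset)-\pi(\emptyset)\prod_x(1-b_x),
\qquad b_x:=\frac{1-p}{p}\,a_x=\pr(x\in S\mid T=\emptyset).
\]
So $\prod(1-b_x)\to0$. The $b_x$ lie in $[0,1]$ and have bounded sum, so $b_x\to1$ for a suitable choice of $x$. For this $x$ and any $t$,
\[
\pr(x\notin S)\le L/t+2^t\,\pr(x\notin S,\ T=\emptyset)\le L/t+2^t(1-b_x).
\]
Thus $\pr(x\notin S)\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{core}}\label{sec:core}

Assume $\eps<1$. Put $\alpha=\eps/(100K^2)$ and $L=2K^2/\alpha$, and take $\zeta$ from Proposition~\ref{local} with $\gamma=\alpha^2$. Let $\delta$ be small in terms of these constants.

Let $\cS$ be any nonempty collection of sets satisfying the hypotheses of (c). We show:
\begin{equation}\label{half}
\begin{gathered}
\text{there are at most $D^{\eps N/(2D)}$ sets, each missing at most $\eps N$ edges,}\\
\text{such that at least half the members of $\cS$ contain one of them.}
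\end{gathered}
\end{equation}
The theorem follows on applying \eqref{half} repeatedly to the sets not yet accounted for. By \eqref{binom}, the number of rounds is at most $1+2K(N/D)\log D\le D^{\eps N/(2D)}$.

Let $S$ be uniform on $\cS$. By Proposition~\ref{integral}, there is $p\in[\alpha,2\alpha]$ with
\[
\Theta_p(S)\le\alpha^{-1}K(N/D)\log D.
\]
Let $T$ be the $p$-sample of $S$, and let
\[
F=F(T)=\{x:\pr(x\notin S\mid T)\le\alpha\}.
\]
The main point is that $F$ meets most edges.

For an edge $e$ and a possible value $R$ of $T\sm e$, let $S_{e,R}$ have the law of $S\cap e$ given $T\sm e=R$. The sampling decisions inside $e$ are independent of $(S,T\sm e)$. So the $p$-sample of $S_{e,R}$ equals $A$ with probability $\pi(R\cup A)/\pr(T\sm e=R)$. Since the terms of $\Theta_p$ are homogeneous of degree one in $\pi$, the average of $\Theta_p(S_{e,R})$ over $R$ is exactly the part of the sum $\Theta_p(S)$ with $x,y\in e$. The codegree assumption therefore gives
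\[
\sum_e\E_R\,\Theta_p(S_{e,R})\le\frac{\delta D}{\log D}\,\Theta_p(S)\le\delta KN/\alpha.
\]
We also have
\[
\sum_e\E|S\cap e|\le K^2N\qquad\text{and}\qquad\sum_e\pr(S\cap e=\emptyset)\le\delta N.
\]
By Markov's inequality, the expected number of edges $e$ for which $S_{e,T\sm e}$ violates a hypothesis of Proposition~\ref{local} is at most
\[
\bigl(K^2/L+\delta/\zeta+\delta K/(\alpha\zeta)\bigr)N\le\alpha N.
\]

If $S_{e,R}$ satisfies the hypotheses, some $x\in e$ has $\pr(x\notin S\mid T\sm e=R)\le\alpha^2$. Given $T\sm e=R$, this $x$ lies in $F$ with probability at least $1-\alpha$, again by Markov's inequality. So $F$ misses at most $2\alpha N$ edges in expectation.

Next, $(1-\alpha)|F|\le\E[|S|\mid T]\le KN/D$, and so
\[
\E|F\sm S|\le\alpha\,\E|F|\le2\alpha KN/D.
\]
Also $\E|T|\le2\alpha KN/D$. Hence, with probability at least $1/2$, the set $F$ misses at most $12\alpha N$ edges and
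\[
|T|,\ |F\sm S|\le12\alpha KN/D.
\]
In this event $F\cap S$ misses at most $12\alpha N+12\alpha K^2N\le\eps N$ edges. It is determined by the pair $(T,F\sm S)$, so by \eqref{binom} it has at most $D^{48\alpha KN/D}\le D^{\eps N/(2D)}$ possible values. This proves \eqref{half}.\qed

\section{Proof of Lemma~\ref{step2}}\label{sec:step2}

We build a code in many small random stages, as in R\"odl's nibble \cite{Rod}. An ordinary nibble fails here. Once a constant fraction of the graph has been dominated at random, about the same fraction of each candidate's neighborhood would be wasted. We will arrange that the neighborhood of a candidate splits into boundedly many pieces, each of which has been served either completely or not at all. A constant fraction of the candidates then waste almost nothing, and that is many more than we need.

Assume $\eta\le1/4$. Choose in turn a small $\eps$, a large $k$, a small $\delta$ and a large $M$, and take $Z$ and $\Xi$ from Corollary~\ref{spheres}. These stay fixed as $a\to\infty$. Put $\Delta=da$. We regard a vertex of $G^{aM}$ as a sequence $u=(u_1,\dots,u_M)$ of \emph{blocks} $u_g\in V(G^a)$, and write $\xi(u)\in\F_2^M$ for the vector of their parities. Each level set of $\xi$ has density $2^{-M}+o(1)$.

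\subsection{Construction}

Fix $z\in Z$ and let $J(u)=\{g:\xi(u)_g\ne z_g\}$. A \emph{target} is a vertex $y$ with $|J(y)|=k$, and a \emph{candidate} is a vertex $x$ with $|J(x)|=k-1$. For a candidate $x$ and $g\notin J(x)$, a \emph{$g$-extension} of $x$ is a target that agrees with $x$ outside block $g$. All neighbors of $x$ in block $g$ are $g$-extensions.

Give each target $y$ a uniformly random ordering $\omega(y)$ of $J(y)$, as follows. Call two targets \emph{equivalent} if they have the same set $J$ and agree in all blocks outside $J$. Equivalent targets get the same ordering, and different equivalence classes get independent orderings.

A \emph{role at stage $j\in[k]$} for a candidate $x$ is a sequence
\[
\rho=(g_1,\dots,g_{j-1},*,g_{j+1},\dots,g_k)
\]
whose entries other than $*$ list $J(x)$. Its \emph{tail} is $\{g_{j+1},\dots,g_k\}$, and $\rho[g]$ is the sequence with $g$ in place of $*$. Put
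\[
h_j=e^{-\eps j},\qquad\beta_j=(h_{j-1}/k!)^{M-k}.
\]
To each pair $(x,\rho)$ at stage $j$ we attach a coin that shows heads with probability $\eps/(\beta_j\Delta)$. Two pairs share a coin if they have the same role and their vertices agree outside its tail. Distinct coins are independent of each other and of the orderings.

For $j=1,\dots,k$ in turn, make the following definitions for roles at stage $j$.
\begin{itemize}
\item $(x,\rho)$ \emph{fits} $g\notin J(x)$ if every $g$-extension $y$ of $x$ has $\omega(y)=\rho[g]$ and was not served before stage $j$.
\item $(x,\rho)$ is \emph{eligible} if it fits every $g\notin J(x)$. It is \emph{selected} if it is eligible and its coin shows heads.
\item A target $y$ with $\omega(y)=(g_1,\dots,g_k)$ is \emph{served at stage $j$} if it has a neighbor $x$ in block $g_j$ such that $(x,\rho)$ is selected, where $\rho$ is $\omega(y)$ with $*$ in place of $g_j$.
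\end{itemize}
Let $C^z$ be the set of candidates that are selected in some role. Served targets lie in $\Gamma(C^z)$.

\begin{obs}\label{ignore}
Let $\omega(y)=(g_1,\dots,g_k)$. Whether $y$ is served at stage $j$ is unaffected by parity-preserving changes to its blocks $g_{j+1},\dots,g_k$. Consequently, in the definition of ``fits'' it is enough to test any one $g$-extension.
\end{obs}

\begin{proof}
Such changes do not affect $\omega(y)$. Suppose the first assertion holds for stages before $j$. Then whether a target is served before stage $j$ is unaffected by changes to the blocks in positions $j,\dots,k$ of its ordering. For a pair $(x,\rho)$ at stage $j$, it follows that all $g$-extensions give the same answer, and that this answer does not depend on the blocks of $x$ in the tail of $\rho$. The coin does not depend on those blocks either. So neither does selection, which is the first assertion for stage $j$.
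\end{proof}

\subsection{Analysis}

Call a target or candidate $u$ \emph{regular} if $u_g$ is typical for every $g\in J(u)$. A regular candidate has a regular $g$-extension for each $g\notin J(x)$, since both parity classes of $G^a$ contain typical vertices.

\begin{prop}\label{indep}
Fix $r\ge1$ and $0\le j\le k$. Let $y^1,\dots,y^r$ be pairwise inequivalent regular targets, and let $\omega^i$ be an ordering of $J(y^i)$. The probability that, for every $i$, we have $\omega(y^i)=\omega^i$ and $y^i$ is not served in the first $j$ stages is
\[
(h_j/k!)^r+o(1),
\]
uniformly over these choices.
\end{prop}

\begin{proof}
We use induction on $j$, for all $r$ at once. The case $j=0$ is immediate, so let $j\ge1$.

Consider a regular target $y$ and an ordering $\rho[g]$ of $J(y)$, with $\rho$ at stage $j$. The target $y$ has $(1+o(1))\Delta$ neighbors $x$ in block $g$, and each is a regular candidate. Let $E_x$ be the event that $(x,\rho)$ fits all $M-k$ indices $g'\notin J(y)$.

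By Observation~\ref{ignore}, we may test $E_x$ on one regular $g'$-extension of $x$ for each such $g'$. The extensions belonging to different pairs $(x,g')$ are inequivalent. Indeed, different $g'$ give different sets $J$, while for the same $g'$ the extensions differ in block $g$, which lies outside their common $J$. By induction,
\[
\pr(E_x)=\beta_j+o(1),\qquad\pr(E_x\cap E_{x'})=\beta_j^2+o(1)\quad(x\ne x').
\]
By Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{count}
|\{x:E_x\text{ holds}\}|=(\beta_j+o(1))\Delta.
\end{equation}

Now expose the orderings and the coins of stages before $j$. This determines eligibility at stage $j$. If $\omega(y)=\rho[g]$ and $y$ has not yet been served, then every $(x,\rho)$ above fits $g$, since $y$ is a $g$-extension of $x$. So the eligible pairs among them are those counted in \eqref{count}. They have distinct coins, and $y$ is served at stage $j$ exactly when one of these shows heads.

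Apply this to each $y^i$ and $\omega^i$. We check that two of the resulting sets of coins have at most one coin in common. Say they come from $(y,\rho[g])$ and $(y',\rho'[g'])$. A common coin requires $\rho=\rho'$. If also $g=g'$, then $y$ and $y'$ differ in a block outside $J(y)=J(y')$, and no coin is shared. If $g\ne g'$, then a neighbor $x$ of $y$ with a shared coin has $x_g=y'_g$, and there is at most one such $x$.

So on the event described in the proposition for $j-1$, and apart from an event of probability $o(1)$, the number of coins that matter at stage $j$ is $(r\beta_j+o(1))\Delta$. They all show tails with probability $e^{-\eps r}+o(1)$. This completes the induction.
\end{proof}

Summing over orderings, a regular target is never served with probability $e^{-\eps k}+o(1)$.

For a regular candidate $x$ and a role $\rho$ at stage $j$, Proposition~\ref{indep} shows that $(x,\rho)$ is eligible with probability $(h_{j-1}/k!)^{M-k+1}+o(1)$. It is therefore selected with probability $(\eps h_{j-1}/k!+o(1))/\Delta$. There are $(k-1)!$ roles at each stage, and $\eps\sum_jh_{j-1}\le\eps/(1-e^{-\eps})\le1+\eps$. Thus
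\begin{equation}\label{prob}
\pr(x\in C^z)\le\frac{1+\eps+o(1)}{k\Delta}.
\end{equation}
For every candidate, regular or not, the coins alone give $\pr(x\in C^z)\le K_0/a$, with $K_0$ independent of $a$.

Carry out the construction for each $z\in Z$, and let $C=\bigcup_zC^z$. Corollary~\ref{spheres}(a) and (b) give
\begin{align*}
\E\mu(C)&\le\frac{|Z|\binom M{k-1}}{2^M}\cdot\frac{1+\eps+o(1)}{k\Delta}
\le\frac{(1+\delta)(1+\eps)+o(1)}{(M-k+1)\Delta},\\
\E\mu(\Gamma(C))&\ge1-\delta-e^{-\eps k}-o(1).
\end{align*}

Take two independent copies of $C$. From each, delete the vertices common to both and the vertices $x$ with $\xi(x)\notin\Xi$. Call the results $C_0$ and $C_1$. They are disjoint. They are also independent sets, because $\xi$ maps edges to edges of $Q_M$.

By \eqref{prob} and Corollary~\ref{spheres}(c), the deleted vertices have expected density $O(\delta/(M\Delta))+o(1/a)$. Since degrees are $O(M\Delta)$, the deletions reduce the expected density of each neighborhood by $O(\delta)+o(1)$. With our choice of constants, then,
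\[
\E\Bigl[\tfrac12M\Delta\,(\mu(C_0)+\mu(C_1))\Bigr]\le1+\eta^3,
\qquad
\E\bigl[1-\mu(\Gamma(C_0)\cap\Gamma(C_1))\bigr]\le\eta^3.
\]
The two conclusions of Lemma~\ref{step2} fail with probabilities at most $(1+\eta^3)/(1+\eta)$ and $\eta^2$. These add up to less than 1.\qed

\section{Proof of Lemma~\ref{step3}}\label{sec:step3}

A nearly dominating set is usually completed with the help of a few extra coordinates, which most codewords ignore \cite{CEK,KSV,Pik}. That device does not preserve independence. We modify it by alternating between $C_0$ and $C_1$ along the extra coordinates, and by keeping some room free for the repairs.

Let $\gamma$ be small in terms of $\eps$ and $G$. Fix $s$ with $2^{-s}\le\gamma^2$, and apply Lemma~\ref{step2} with $\eta=\gamma^22^{-s}$. Write $n=aM+r$ with $\gamma n\le r<\gamma n+M$. Then $G^n=P\,\square\,R$, where $P=G^{aM}$ and $R=G^r$. Let $C_0,C_1\sub V(P)$ be the sets from the lemma. Call $u\in V(P)$ \emph{ordinary} if it lies in $\Gamma(C_0)\cap\Gamma(C_1)$. No vertex of $C_0\cup C_1$ is ordinary.

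Put $b=\lceil r/2\rceil$ and choose $s'$ with $r/8<2^{s+s'}\le r/4$. Label the coordinates of $R$ by vectors of $\F_2^s\times\F_2^{s'}$ so that
\begin{itemize}
\item the first $r-b$ labels take exactly the values $(h,h')$ with $h\ne0$;
\item the last $b$ labels take exactly the values $(0,h')$ with $h'\ne0$.
\end{itemize}
Let $W_0$ and $W_1$ be two distinct level sets of the first component of the syndrome.

Each nonzero $h$ is used at least $2^{s'}$ times, so Proposition~\ref{basic}(b) gives $\mu(W_\beta)=2^{-s}+o(1)$ for $\beta=0,1$. An edge of $R$ preserves the first component exactly when it lies in one of the last $b$ coordinates. So $R[W_\beta]$ is a disjoint union of copies of $G^b$. Finally, $W_\beta$ is a union of $2^{s'}$ level sets of the full syndrome. By Proposition~\ref{syn} it contains an MIS $L_\beta$ of $R$ with $\mu(L_\beta)\le2^{-s'}\le2^{s+3}/r$.

The cells are the components of $\{u\}\times W_\beta$, where $u$ is ordinary and $\beta$ is the parity of $u$. Their total density lies between $2^{-s-1}$ and $2\gamma^2$. Since $b\ge\gamma n/2$, this gives (a).

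Suppose an MIS has been chosen in each cell. For $u\in V(P)$ of parity $\beta$, define $I_u\sub V(R)$ by
\[
I_u=\begin{cases}
\{v:v\text{ has parity }i\}\sm W_{1-\beta}&\text{if }u\in C_i,\\
\text{the chosen MIS of }R[W_\beta]&\text{if $u$ is ordinary},\\
L_\beta&\text{otherwise},
\end{cases}
\]
and let $I=\{(u,v):v\in I_u\}$.

\smallskip\noindent\emph{Independence.}
Each $I_u$ is independent in $R$. So we need only check that $I_u\cap I_{u'}=\emptyset$ when $u$ and $u'$ are adjacent, say with parities $\beta$ and $1-\beta$. If $u'\notin C_0\cup C_1$, then $I_{u'}\sub W_{1-\beta}$, and $I_u$ avoids $W_{1-\beta}$ in all three cases. The same argument applies with $u$ and $u'$ exchanged. If both lie in $C_0\cup C_1$, then they lie in different $C_i$'s, and $I_u$ and $I_{u'}$ lie in different parity classes.

\smallskip\noindent\emph{Domination.}
Consider a vertex $(u,v)$, with $u$ of parity $\beta$ and $v$ of parity $i$.

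Suppose $u$ is ordinary. If $v\in W_\beta$, then $(u,v)$ is dominated within its cell. If not, take a neighbor $u'\in C_i$ of $u$. It has parity $1-\beta$, so $(u',v)\in I$.

Suppose $u\in C_0\cup C_1$ and $v\notin W_{1-\beta}$. Let $v'$ be a neighbor of $v$ in the last coordinate. Then $v'\notin W_{1-\beta}$, and one of $v,v'$ lies in $I_u$.

For all other $u$, the set $I_u=L_\beta$ dominates $R$. So the only vertices that can be undominated are those with $u\in C_0\cup C_1$ and $v\in W_{1-\beta}$.

\smallskip
Extend $I$ to an MIS. This adds only undominated vertices. The part of the MIS outside the cells therefore has density at most
\[
\frac{2(1+\eta)}{d(n-r)}\Bigl(\frac12+2^{-s}+o(1)\Bigr)+\frac{\eta2^{s+3}}{r}=\frac{1+O(\gamma)}{D},
\]
which gives (b).\qed

\section{Proof of Lemma~\ref{step4}}\label{sec:step4}

We choose a random set $A$, together with a set $B$ of about the same size that $A$ fails to dominate, and show that $A\cup B$ is nearly maximal.

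Let $V=V(G^b)$, and for $j\in\mathbb Z_4$ put
\[
X_j=\Bigl\{x\in V:\sum_{i\le\ell}\chi(x_i)+2\sum_{i>\ell}\chi(x_i)\equiv j\pmod4\Bigr\}.
\]
Each $X_j$ is independent and has density $1/4+o(1)$. In this section ``typical,'' ``up-neighbor'' and ``down-neighbor'' refer to the first $\ell$ coordinates only. Thus the neighbors in $X_1$ of a vertex of $X_0$ are its up-neighbors, and the neighbors in $X_0$ of a vertex of $X_1$ are its down-neighbors.

Put $\Delta=d\ell/2$ and $q=(1+\eps)\Delta^{-1}\ln\Delta$, and define $p$ by $(1-p)^\Delta=q$. Then $p\sim\Delta^{-1}\ln\Delta$, and the atypical vertices have density $o(p)$. Let $A$ contain each vertex of $X_0$ independently with probability $p$, and let $B=X_1\sm\Gamma(A)$. The set $A\cup B$ is independent. Since $p\ell^{2/3}\to0$,
\begin{equation}\label{inB}
\pr(y\in B)\sim q\quad\text{for $y\in X_1$ typical or adjacent to a typical vertex}.
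\end{equation}

We claim that a typical $x$ lies outside $A\cup B\cup\Gamma(A\cup B)$ with probability $o(p)$. For $x\in X_1$ this probability is zero.

Let $x\in X_0$, and condition on $x\notin A$; this does not affect \eqref{inB}. Group the $(1+o(1))\Delta$ up-neighbors of $x$ by the coordinate in which they differ from $x$. Up-neighbors in different groups have no common neighbor in $X_0$ other than $x$. So the intersections of $B$ with different groups are independent. A group has at most $|G|$ members, and by Proposition~\ref{basic}(c) any two of them are both in $B$ with probability $O(q^2)$. Hence a group of size $t$ meets $B$ with probability $(1-o(1))tq$. It follows that $x$ has no neighbor in $B$ with probability at most
\[
\exp[-(1-o(1))q\Delta]=\Delta^{-1-\eps+o(1)}=o(p).
\]

Let $x\in X_2\cup X_3$, and choose one neighbor of $x$ in each of the last $b-\ell$ coordinates. These neighbors are typical and lie in $X_0\cup X_1$, so each is in $A\cup B$ with probability at least $p$. These events are independent, because membership of a vertex in $A\cup B$ depends only on the part of $A$ that agrees with it in the last $b-\ell$ coordinates. All of them fail with probability at most $(1-p)^{b-\ell}=q^{(b-\ell)/\Delta}=o(p)$. This proves the claim.

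Extend $A\cup B$ to an MIS $I$ by any fixed rule. By the claim and \eqref{inB},
\[
\E\mu(I)=(p+q)/4+o(p)=(1+\eps/2+o(1))\,p/2.
\]
Put $\kappa=(1+\eps)p/2$. By Markov's inequality and the concentration of $|A|$, with probability at least $\eps/5$ we have both
\[
\mu(I)\le\kappa\qquad\text{and}\qquad|A|\ge(1/4-o(1))p|V|.
\]
A particular value of $A$ has probability at most $p^{|A|}$, and a particular $I$ arises from at most $2^{|I|}$ values of $A$. Therefore
\begin{align*}
\log\mis(G^b,\kappa|V|)&\ge(1/4-o(1))\,p|V|\log(1/p)-\kappa|V|-\log(5/\eps)\\
&=\frac{1-o(1)}{2(1+\eps)}\,\kappa|V|\log\ell,
\end{align*}
which is eventually at least $(1/2-\eps)\kappa|V|\log\ell$.\qed

\end{document}
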